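\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem*{HT}{Hansen's Theorem}
\newtheorem*{KT}{Kelly's Theorem}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\sloppy

\title[Ordinary flats of small corank]{Sylvester-Gallai-type theorems for flats of small corank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geelen and Kroeker conjectured that rank $k+2$ forces an ordinary rank-$k$ flat in a complex-representable matroid. We prove their conjecture for $k\le 4$; the case $k=2$ is Kelly's Theorem. The conjecture remains open for larger $k$, but we show that it holds up to an additive constant, even over the quaternions: every quaternion-representable matroid of rank at least $k+5$ has an ordinary rank-$k$ flat. The proofs use only elementary Euclidean geometry.
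\end{abstract}

\maketitle

\section{Introduction}

A rank-$k$ flat of a simple matroid is {\em ordinary} if deleting one of its elements leaves a flat of rank $k-1$. The ordinary lines are thus the two-point lines, and the Sylvester-Gallai Theorem provides one in each real-representable matroid of rank $3$. Hansen~\cite{Hansen}, confirming a conjecture of Motzkin~\cite{Motzkin}, extended this to all ranks.

\begin{HT}
For $k\ge 2$, a real-representable matroid of rank at least $k+1$ has an ordinary rank-$k$ flat.
\end{HT}

Over the complex numbers this is false, as the affine plane AG$(2,3)$ shows. For lines, Kelly~\cite{Kelly} proved that one more dimension is enough.

\begin{KT}
A complex-representable matroid of rank at least $4$ has an ordinary line.
\end{KT}

Geelen and Kroeker~\cite{GK} proposed that the same is true for flats of every rank.

\begin{conjecture}\label{conj}
For $k\ge 2$, a complex-representable matroid of rank at least $k+2$ has an ordinary rank-$k$ flat.
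\end{conjecture}

They showed that rank $4(k-1)$ suffices, following a quadratic bound of Barak, Dvir, Wigderson, and Yehudayoff~\cite{BDWY} and a linear bound of Dvir, Saraf, and Wigderson~\cite{DSW}. Our first result settles the next two cases of the conjecture.

\begin{theorem}\label{small}
For $k\in\{2,3,4\}$, every complex-representable matroid of rank at least $k+2$ has an ordinary rank-$k$ flat.
\end{theorem}

For $k=4$ this lowers the bound of~\cite{GK} from $12$ to $6$, which is optimal. Indeed, the parallel connection of two copies of AG$(2,3)$ has rank $5$, and each of its hyperplanes is a union of three-point lines.

We have not been able to prove Conjecture~\ref{conj} for any $k\ge 5$. Our second result is that a bounded corank suffices for all $k$, and that this does not depend on commutativity.

\begin{theorem}\label{quat}
For each $k\ge 2$, every quaternion-representable matroid of rank at least $k+5$ has an ordinary rank-$k$ flat.
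\end{theorem}

Over the complex numbers the same argument gives $k+3$; see Theorem~\ref{general}. For comparison, Elkies, Pretorius, and Swanepoel~\cite{EPS} proved that quaternion-representable matroids of rank $5$ have ordinary lines, and combining this with~\cite[Theorem~3.1]{GK} gives the bound $5(k-1)$.

A rank-$k$ flat with only $k$ points is {\em elementary}. By Theorem~\ref{quat}, a quaternion-representable matroid of rank $r\ge 7$ has a flat that is the direct sum of a point and a flat of rank $r-6$. Repeating this inside the smaller flat, as Bonnice and Edelstein~\cite{BE} did over the reals, gives the following.

\begin{corollary}
For each $k\ge 2$, every quaternion-representable matroid of rank at least $6k-5$ has an elementary rank-$k$ flat.
\end{corollary}

Both proofs take place in the dual hyperplane arrangement, where we repeatedly pass to a vertex that is as close as possible to a given hyperplane. Extremal choices of this kind go back to the classical proofs of the Sylvester-Gallai Theorem. The induction on rank is modelled on Hansen's, and minimum-distance arguments over the complex numbers and the quaternions appear in~\cite{EPS}. What we add is a way of controlling, through angles, how often the inductive step can lose a dimension. We use neither Kelly's Theorem nor design matrices; for recent results on ordinary lines in that direction, see Kroeker and Lund~\cite{KL}.

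\section{Arrangements for matroid theorists}

We follow Oxley~\cite{Oxley} for matroid terminology, except that from now on the words ``line'' and ``plane'' have the dual meanings given below. It is enough to consider simple matroids.

Let $\bD$ be $\bC$ or $\bH$, and let $V$ be a right vector space of dimension $r\ge 1$ over $\bD$. An {\em arrangement} of rank $r$ is a finite set $E$ of nonzero linear functionals on $V$, none a left multiple of another, whose kernels have intersection $\{0\}$. Every simple $\bD$-representable matroid of rank $r$ is the matroid of an arrangement. We rescale elements of $E$ whenever convenient.

A {\em stratum} is an intersection of kernels of elements of $E$; this includes $V$ itself. The elements that vanish on a stratum $X$ form a flat of rank $r-\dim X$. Strata of dimensions $1$, $2$, and $3$ are called {\em vertices}, {\em lines}, and {\em planes} respectively.

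An element $e$ is {\em alone} on a stratum $X$ if $e|_X\ne 0$ and no other element restricts to a nonzero multiple of $e|_X$. In that case $e$ is the only element that vanishes on $X\cap\ker e$ but not on $X$, so the matroid has an ordinary flat of rank $r+1-\dim X$. Moreover, $e$ is alone on every stratum containing $X$. Our task is therefore to find an element that is alone on a stratum of small dimension.

Fix a linear functional $\ell$ that vanishes on no vertex, and identify each vertex with the vector $p$ in it for which $\ell(p)=1$. For a stratum $X$ and a functional $f$, let
\[
Z_E(X,f)=\{f(p)^{-1}\,:\, p \text{ is a vertex of } E \text{ in } X \text{ and } f(p)\ne 0\}.
\]

Let $h\in E$, let $v$ be a vertex outside $\ker h$, and scale $h$ so that $h(v)=1$. The {\em link} of $E$ at $(v,h)$ is the arrangement $E'$ of rank $r-1$ obtained by restricting to $\ker h$ those elements that vanish at $v$. We use the same names for these elements and their restrictions, and we equip the link with the restriction of $\ell$. If $X$ is a stratum of $E'$, then both $X$ and $X+v\bD$ are strata of $E$. In particular, vertices of $E'$ are vertices of $E$.

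Suppose that $g\in E$ satisfies $g(v)=1$ and that $p$ is a vertex of $E'$. The line through $p$ and $v$ meets $\ker g$ in the vertex
\begin{equation}\label{eq:q}
q=(p-v\,g(p))(1-g(p))^{-1},
\end{equation}
and, if $g(p)\ne 0$, then
\begin{equation}\label{eq:hq}
h(q)^{-1}=1-g(p)^{-1}.
\end{equation}
We call $v$ {\em extreme} for $h$ if $\re g(p)>0$ for all such $g$ and $p$ with $g(p)\ne 0$. We call $v$ {\em closest} to $h$ if it minimizes $|h|$ among the vertices outside $\ker h$. For a closest vertex, \eqref{eq:hq} gives $|1-g(p)^{-1}|\le 1$, so closest vertices are extreme.

\begin{lemma}\label{lift}
Let $E'$ be the link of $E$ at $(v,h)$, let $e$ be alone on a stratum $X$ in $E'$, and let $X^+=X+v\bD$. Then $e$ is alone on $X^+$ in $E$. If $e$ is not alone on $X$ in $E$, then, after scaling, some $g\in E$ agrees on $X^+$ with $we+h$ for a nonzero $w\in\bD$. For this $w$ and each $\zeta\in Z_{E'}(X,e)$,
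\begin{enumerate}
\item[(i)] both $\zeta$ and $\zeta-w$ lie in $Z_E(X^+,e)$, and
\item[(ii)] if $v$ is closest to $h$, then $|\zeta-w|\le |w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element that is a multiple of $e$ on $X^+$ vanishes at $v$, and so belongs to $E'$. This proves the first assertion. Now suppose that $g\ne e$ and $g|_X=we|_X$ with $w\neq 0$. Then $g$ does not belong to $E'$, so we may scale it to have $g(v)=1$, changing $w$ accordingly. Thus $g=we+h$ on $X^+$.

Let $\zeta=e(p)^{-1}$, where $p$ is a vertex of $E'$ in $X$. The vector $p\zeta-vw$ lies in $\ker g$ and on the line through $p$ and $v$, so it spans a vertex of $E$. The functionals $e$, $h$, and $\ell$ take the values $1$, $-w$, and $\zeta-w$ on this vector. Both (i) and (ii) follow.
\end{proof}

\section{The proof for bounded corank}

In this section we prove Theorem~\ref{quat} in the following form.

\begin{theorem}\label{general}
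Let $\bD\in\{\bC,\bH\}$ and let $m=\dim_{\bR}\bD$. For each $k\ge 2$, every $\bD$-representable matroid of rank at least $k+m+1$ has an ordinary rank-$k$ flat.
\end{theorem}

We regard $\bD$ as the Euclidean space $\bR^m$. The inequality $|\zeta-w|\le|w|$ is equivalent to $\langle \zeta,w\rangle\ge\frac12|\zeta|^2$.

\begin{lemma}\label{thales}
Let $a,b,w\in\bR^m$, where $a$ and $b$ are nonzero, $\langle a,b\rangle\le 0$, $|a-w|\le |w|$, and $|b-w|\le |w|$. Then $a$ and $b$ are linearly independent, and the orthogonal projection of $w$ onto their span is $\alpha a+\beta b$ with $\alpha,\beta\ge\frac12$.
\end{lemma}

\begin{proof}
If $a$ and $b$ were dependent, they would point in opposite directions; but both have positive inner product with $w$. The vector $w-\frac12(a+b)$ has nonnegative inner product with each of $a$ and $b$. Since $\langle a,b\rangle\le 0$, the inverse of the Gram matrix of $a$ and $b$ has nonnegative entries. Hence $\alpha-\frac12$ and $\beta-\frac12$ are nonnegative.
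\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}.]
Given $z,w_1,\ldots,w_t\in\bD$, let
\[
Z_i=\Big\{z-\sum_{j\in S}w_j\,:\,S\subseteq\{1,\ldots,i\}\Big\}\qquad (0\le i\le t).
\]
Call $(z,w_1,\ldots,w_t)$ a {\em chain} if $0\notin Z_t$ and $|\zeta-w_i|\le|w_i|$ for all $i\in\{1,\ldots,t\}$ and $\zeta\in Z_{i-1}$.

\begin{claim}\label{exists}
For every arrangement $E$ there exist a chain $(z,w_1,\ldots,w_t)$, a stratum $X$ of dimension $t+1$, and an element $e$ that is alone on $X$, such that $Z_t\subseteq Z_E(X,e)$.
\end{claim}

\begin{proof}[Proof of claim.]
In rank $1$, take $t=0$ and $X=V$. In higher rank, choose any $h\in E$ and a vertex $v$ closest to $h$. Induction gives a chain, a stratum $X$, and an element $e$ for the link at $(v,h)$. If $e$ is alone on $X$ in $E$, then these also serve for $E$. Otherwise, by Lemma~\ref{lift}, we may replace $X$ with $X^+$ and append $w$ to the chain.
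\end{proof}

\begin{claim}\label{short}
Every chain has $t\le m+1$.
\end{claim}

\begin{proof}[Proof of claim.]
We may assume that $t\ge 3$. Let $a=z$ and $b=z-w_1-w_2$. Both $\langle z,w_1\rangle$ and $\langle z,w_2\rangle$ are at least $\frac12|z|^2$, so $\langle a,b\rangle\le 0$. By Lemma~\ref{thales}, the vectors $a$ and $b$ are independent and, for $i\ge 3$, we have
\[
w_i=\alpha_ia+\beta_ib+n_i,
\]
where $\alpha_i,\beta_i\ge\frac12$ and $n_i$ is orthogonal to $a$ and $b$.

Let $3\le i<j\le t$. The vectors $a$, $b$, $a-w_i$, and $b-w_i$ all lie in $Z_{j-1}$, so they have positive inner product with $w_j$. Therefore
\[
\langle w_i,w_j\rangle<\tfrac12\langle a+b,w_j\rangle\le\langle\alpha_ia+\beta_ib,w_j\rangle,
\]
which says that $\langle n_i,n_j\rangle<0$. A Euclidean space of dimension $d$ contains at most $d+1$ vectors with pairwise negative inner products. Since $n_3,\ldots,n_t$ lie in a space of dimension $m-2$, we get $t-2\le m-1$.
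\end{proof}

By the two claims, some element is alone on a stratum of dimension at most $m+2$. If $r\ge k+m+1$, then it is also alone on a stratum of dimension $r-k+1$, and this gives an ordinary rank-$k$ flat.
\end{proof}

\section{The proof for corank two}

In this section $\bD=\bC$, and our aim is to find an element that is alone on a plane.

The vertices on a line lie in an affine copy of $\bC$, so any three of them form a triangle with well-defined angles. We choose $\ell$ so that none of these triangles is degenerate or right-angled. Almost every $\ell$ will do: if three vertices are spanned by $x$, $y$, and $x+y$, then the angle at the third is $|\arg(-\ell(y)/\ell(x))|$. This property of $\ell$ is inherited by links.

An {\em obtuse triple} is a triple $(a,b,c)$ of distinct vertices on a line with $\angle abc>\pi/2$. A functional $f$ is {\em centred} on a stratum $X$ if $0\in\conv Z_E(X,f)$. Equivalently, $0$ lies in the convex hull of the nonzero values of $f$ at the vertices in $X$. A {\em witness} is a pair $(X,e)$ such that $e$ is alone on $X$ and either
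\begin{itemize}
\item $X$ is a plane and $e$ is centred on $X$, or
\item $X$ is a line containing an obtuse triple $(a,b,c)$ with $e(b)=0$.
\end{itemize}
Finally, an element $h$ {\em cuts a triangle} if there are linearly independent vertices $a,b,c$ outside $\ker h$, each two of which lie on a line, such that $0\in\conv\{h(a),h(b),h(c)\}$. These vertices span a stratum whenever, as will always be the case below, they are found in a plane; we make this part of the definition.

The point of witnesses is that they pass from a link to the whole arrangement.

\begin{lemma}\label{witness}
Let $v$ be extreme for $h$, and suppose that the link $E'$ at $(v,h)$ has a witness. Then either $E$ has a witness or $h$ cuts a triangle. If $v$ is closest to $h$, then $E$ has a witness.
\end{lemma}

\begin{proof}
Let $(X,e)$ be a witness in $E'$. We may assume that $e$ is not alone on $X$ in $E$. Take $g$ as in Lemma~\ref{lift}, and scale $e$ so that $w=1$. Then $g=e$ on $X$. Since $v$ is extreme, all members of $Z_{E'}(X,e)$ have positive real part. So $e$ is not centred on $X$ in $E'$, and hence $X$ is a line.

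There are vertices $p_1,p_2$ of $E'$ on $X$ for which $z_1=e(p_1)^{-1}$ and $z_2=e(p_2)^{-1}$ make an obtuse angle at $0$. These numbers lie on opposite sides of the real axis, and the segment joining them meets that axis at some $s>0$. If $s\le 1$, then Lemma~\ref{lift}(i) shows that $\conv Z_E(X^+,e)$ contains $s$ and $s-1$, so $(X^+,e)$ is a witness. This is what happens when $v$ is closest, since then Lemmas~\ref{lift}(ii) and~\ref{thales} give $1=\alpha z_1+\beta z_2$ with $\alpha,\beta\ge\frac12$, and $s=1/(\alpha+\beta)$.

If $s>1$, let $q_1,q_2$ be the vertices given by~\eqref{eq:q}. The vertices $v,q_1,q_2$ span the plane $X^+$, and each two of them lie on a line. By~\eqref{eq:hq}, the reciprocals of their $h$-values are $1$, $1-z_1$, and $1-z_2$. The convex hull of these numbers contains $0$, so $h$ cuts a triangle.
\end{proof}

\begin{lemma}\label{acute}
If $E$ has no obtuse triple, then each component of its matroid is a coloop or a three-element circuit.
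\end{lemma}

\begin{proof}
Among any four points in $\bC$, some three make an angle of at least $\pi/2$. So no line has four vertices, and the matroid has no $U_{2,4}$-minor.

Suppose that it has a $U_{3,4}$-minor. Then there are four elements whose restrictions to some plane form a circuit. On this plane we may assume that $e_1+e_2+e_3+e_4=0$, and we can write $\ell=\sum c_ie_i$. Let $p_{ij}$ be the vertex of the plane at which the two elements other than $e_i$ and $e_j$ vanish. Then $(c_i-c_j)e_i(p_{ij})=1$. Hence the $c_i$ are distinct, and $\angle p_{ij}p_{jk}p_{ik}=\angle c_jc_ic_k$ for all distinct $i,j,k$. One of these angles is at least $\pi/2$, which is a contradiction.

Therefore all circuits have three elements. They are pairwise disjoint, since two that meet would give a $U_{2,4}$-restriction or a four-element circuit.
\end{proof}

Coloops are easy to handle, but the three-element circuits take some work. The next two lemmas share the following setting.

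Let $\{e_1,e_2,e_3\}$ be a three-element circuit that is a component of the link $E'$ at $(v,h)$. The other elements of $E'$ have a line $L\subseteq\ker h$ as their common kernel. Each $e_i$ is alone on $L$ in $E'$, and hence on the plane $X=L+v\bC$ in $E$. Let $p_i$ be the vertex $L\cap\ker e_i$. We assume that
\begin{equation}\label{setting}
\text{the triangle $p_1p_2p_3$ is acute and no $e_i$ is centred on $X$.}
\end{equation}

Consider any $g\in E$ with $g(v)=1$ and $g|_L\ne 0$. Let $p_0$ be the vertex $L\cap\ker g$. For $j\in\{1,2,3\}$, let $u_j=g(p_j)$, let $q_j$ be the vertex obtained from $p_j$ by~\eqref{eq:q}, and let $z_j=1/u_j$ when $u_j\ne 0$. Since $g$ is an affine coordinate on $L$, we can scale $e_i$ so that
\begin{equation}\label{values}
e_i(p_0)=-u_i,\qquad e_i(p_j)=u_j-u_i,\qquad e_i(q_j)=\frac{u_j-u_i}{1-u_j}.
\end{equation}
If $i\ne j$ and $u_i,u_j\neq 0$, then the reciprocals of these three values are proportional to $z_j-z_i$, $z_j$, and $z_j-1$. As $e_i$ is not centred on $X$, it follows that
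\begin{equation}\label{outside}
z_j\notin\conv\{0,1,z_i\}.
\end{equation}

\begin{lemma}\label{five}
Assume~\eqref{setting}, and let $g$ be as above. If $q_1\ne p_1$ and the angle $\psi=\angle q_1vp_1$ is obtuse, then there exists $j\in\{2,3\}$ with $u_j\neq 0$ and $\angle q_1q_jp_0>\psi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:q}, we have $q_j-v=(p_j-v)/(1-u_j)$, so $\psi=|\arg(1-u_1)|$. Conjugating all coordinates if necessary, we may assume that $\im u_1>0$. Then $1/(1-u_1)$ has argument $\psi$.

For $j\in\{2,3\}$, let $f_j=e_j/(u_1-u_j)$. By~\eqref{values}, the values of $f_j$ at $p_1$ and $q_1$ have arguments $0$ and $\psi$. Since $f_j$ is not centred on $X$, each of its nonzero values at a vertex in $X$ has an argument in $(\psi-\pi,\pi)$. When $u_j\ne 0$, let $\theta_j$ be the argument of $f_j(p_0)$ in this interval; it is nonzero by the choice of $\ell$. Now $h$ is an affine coordinate on the line $X\cap\ker g$, and~\eqref{eq:hq} gives
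\[
\frac{h(q_1)-h(q_j)}{h(p_0)-h(q_j)}=\frac{u_1-u_j}{-u_j}\cdot\frac{1}{1-u_1}.
\]
This number has argument $\psi-\theta_j$. So, if $\theta_j<0$, then $\angle q_1q_jp_0>\psi$, as required.

Suppose, for a contradiction, that each $j\in\{2,3\}$ has $u_j=0$ or $\theta_j>0$. The latter condition says that the triangle $(u_1,0,u_j)$ is oriented counterclockwise. Exchanging the indices $2$ and $3$ if necessary, we may assume that $u_3\ne 0$ and that $u_2$ lies in the closed angle at $u_1$ bounded by the rays to $0$ and $u_3$. The triangle $(u_1,u_2,u_3)$ is then oriented counterclockwise; let $\alpha_1,\alpha_2,\alpha_3$ be its angles. Since $e_2$ is not centred on $L$, either $u_2=0$ or $u_2\notin\conv\{0,u_1,u_3\}$. Hence
\[
\angle 0u_1u_3\ge\alpha_1\qquad\text{and}\qquad\angle 0u_3u_1\le\alpha_3<\psi.
\]

Multiplication by $z_1z_3$ takes $(0,u_1,u_3)$ to $(0,z_3,z_1)$. Therefore $\angle 0z_3z_1\ge\alpha_1$ and $\angle 0z_1z_3<\psi=\angle 0z_11$. The points $1$ and $z_3$ lie on the same side of the real line through $0$ and $z_1$, because $1/z_1$ and $z_3/z_1$ both have positive imaginary part. So the ray from $z_1$ through $z_3$ meets the interval $(0,1)$ in a point $s$. By~\eqref{outside}, the point $s$ lies strictly between $z_1$ and $z_3$. It follows that $\im z_3>0$ and that the angle $\psi_3=\angle 0z_31$ exceeds $\alpha_1$. In particular, $1/(1-u_3)$ has argument $-\psi_3$.

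The values of $f_2$ at $q_1,p_1,p_3,q_3$ now have arguments
\[
\psi,\quad 0,\quad -\alpha_2,\quad -\alpha_2-\psi_3.
\]
Consecutive terms differ by less than $\pi$, while the first and last differ by more than $\psi+\alpha_2+\alpha_1=\psi+\pi-\alpha_3>\pi$. So these four values lie in no open half-plane with $0$ on its boundary. Thus $e_2$ is centred on $X$, contrary to~\eqref{setting}.
\end{proof}

The next proof combines the octahedral parity argument used for colourful simplicial depth~\cite{BM,DHST} with the calculation underlying Kirszbraun's extension theorem~\cite{Kirszbraun}.

\begin{lemma}\label{seven}
Assume~\eqref{setting}. If $v$ is closest to $h$, then one of $e_1,e_2,e_3$ is alone on $L$ in $E$.
\end{lemma}

\begin{proof}
Identify the affine line $\{p\in L:\ell(p)=1\}$ with $\bC$ so that $p_1,p_2,p_3$ lie on the unit circle, and scale $e_i$ so that $e_i(p)=p-p_i$ there. As the triangle $p_1p_2p_3$ is acute, it contains $0$ in its interior. Suppose that the lemma fails. By Lemma~\ref{lift}, for each $i$ there exist $g_i\in E$ and $s_i\ne 0$ with $g_i=e_i/s_i+h$ on $X$. Let $o_i=p_i+s_i$.

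\begin{claim}\label{far}
$|o_i|>1$ for each $i$.
\end{claim}

\begin{proof}[Proof of claim.]
By symmetry, we may assume that $i=1$. Taking $g=g_1$, we have $z_j=s_1/(p_j-p_1)$ for $j\in\{2,3\}$. The map $\zeta\mapsto s_1/(\zeta-p_1)$ sends the unit circle to the real line through $z_2$ and $z_3$, and it sends $\infty$ to $0$ and $o_1$ to $1$. So, if $|o_1|\le 1$, then that line meets the interval $(0,1]$ in a point $s$. By~\eqref{outside}, the point $s$ lies between $z_2$ and $z_3$. But, by Lemma~\ref{lift}(i), the set $Z_E(X,e_1/s_1)$ contains $z_2$, $z_3$, $z_2-1$, and $z_3-1$. Its convex hull then contains $s$ and $s-1$, contrary to~\eqref{setting}.
\end{proof}

\begin{claim}\label{near}
If $i\ne j$, $x_i\in\{p_i,o_i\}$, and $x_j\in\{p_j,o_j\}$, then $|x_i-x_j|\le|p_i-p_j|$.
\end{claim}

\begin{proof}[Proof of claim.]
On $X$, each of $e_i+(x_i-p_i)h$ and $e_j+(x_j-p_j)h$ is a multiple of an element of $E$. They are independent on $L$, so their common kernel in $X$ is a vertex spanned by a vector $y$ with $h(y)=1$. The identity $e_i-e_j=(p_j-p_i)(\ell-h)$ holds on $L$ and at $v$, and hence on $X$. Evaluating it at $y$ gives $\ell(y)=(x_j-x_i)/(p_j-p_i)$. Since $v$ is closest to $h$, we have $|\ell(y)|\le 1$.
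\end{proof}

Consider the eight triangles $x_1x_2x_3$ with $x_i\in\{p_i,o_i\}$. Each of their sides occurs in exactly two of them, so almost every point of $\bC$ lies in an even number of these triangles. All points near $0$ lie in $p_1p_2p_3$. By taking a limit, we find that $0$ lies in one of the other seven closed triangles, say $0=\sum\nu_ix_i$ with $\nu_i\ge 0$ and $\sum\nu_i=1$. No side of $p_1p_2p_3$ contains $0$, so there is an $i$ with $x_i=o_i$ and $\nu_i>0$. Claims~\ref{far} and~\ref{near} now give
\begin{align*}
1<\sum_i\nu_i|x_i|^2&=\sum_{i<j}\nu_i\nu_j|x_i-x_j|^2\\
&\le\sum_{i<j}\nu_i\nu_j|p_i-p_j|^2=1-\Big|\sum_i\nu_ip_i\Big|^2,
\end{align*}
which is impossible.
\end{proof}

We next try to turn an arbitrary obtuse triple into a witness by moving towards a fixed hyperplane.

\begin{lemma}\label{descent}
Suppose that every link of $E$ that has an obtuse triple has a witness. Let $h\in E$, and suppose that $E$ has an obtuse triple $(a,b,c)$ with $h(c)=0$ and $h(a)\ne 0$. Then either $E$ has a witness or $h$ cuts a triangle.
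\end{lemma}

\begin{proof}
Call an obtuse triple $(a,b,c)$ with $h(c)=0$ and $h(a)\neq 0$ a {\em step}. Every step satisfies $0<|h(b)|<|h(a)|$. Choose a step $(a,v,p_1)$ with $|h(a)|$ minimum and, subject to that, with $\angle avp_1$ maximum. Scale $h$ so that $h(v)=1$, and let $E'$ be the link at $(v,h)$.

Let $g$, $p$, and $q$ be as in~\eqref{eq:q}, with $g(p)\ne0$. By~\eqref{eq:hq}, we have $\angle vqp=|\arg g(p)|$. By our choice, $(v,q,p)$ is not a step, so this angle is acute. Hence $v$ is extreme for $h$. If $E'$ has an obtuse triple, then it has a witness, and Lemma~\ref{witness} completes the proof. So we may assume that $E'$ has no obtuse triple.

The elements of $E'$ that do not vanish at its vertex $p_1$ form a cocircuit. By Lemma~\ref{acute}, this cocircuit consists of a coloop, or of two elements of a component that is a three-element circuit. If it is a coloop $e$, then $e$ is alone on the line through $a$, $v$, and $p_1$, and we have a witness.

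Otherwise, label the component $\{e_1,e_2,e_3\}$ so that $e_1(p_1)=0$, and define $L$ and $X$ as before. We may assume~\eqref{setting}, since if $e_i$ is centred on $X$, then $(X,e_i)$ is a witness. Choose $g\in E$ with $g(a)=0$ and $g(v)=1$, so that $q_1=a$. By Lemma~\ref{five}, there is a step $(a,q_j,p_0)$ whose angle exceeds $\angle avp_1$. This contradicts our choice.
\end{proof}

In rank $4$, if the first descent ends with a cut triangle, then we start a second one towards a different hyperplane.

\begin{lemma}\label{four}
Let $E$ be an arrangement in $V$ that has an obtuse triple. Then $E$ has a witness if its rank is at most $3$, or if its rank is $4$ and
\begin{itemize}
\item[$(*)$] whenever $f\in E$ and some element is centred on the plane $\ker f$, the element $f$ is not centred on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element is alone on $V$, which settles rank $2$. Any obtuse triple $(a,b,c)$ admits an element $h$ with $h(c)=0$ and $h(a)\ne 0$. So, in rank $3$, Lemma~\ref{descent} gives either a witness or an element $h$ that cuts a triangle, and in the latter case $(V,h)$ is a witness.

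Now let the rank be $4$. By the rank-$3$ case and Lemma~\ref{descent}, we may assume that some element $h$ cuts a triangle $abc$ in a plane $X$. For each side of this triangle, choose an element that vanishes on that side but not on $X$. These three elements are independent on $X$, so their common kernel is a vertex $d\notin X$.

If $h$ is alone on $X$, then $(X,h)$ is a witness. Otherwise, after scaling, a second element agrees with $h$ on $X$. The two elements differ at $d$, so we may assume that $h(d)\ne 0$. The triangle $\conv\{h(a),h(b),h(c)\}$ is covered by the three triangles that join $h(d)$ to its sides. So, by symmetry, we may assume that $0\in\conv\{h(a),h(b),h(d)\}$. Let $f$ be the element chosen for the side $ab$. Then $h$ is centred on $\ker f$. By $(*)$, the element $f$ is not centred on $V$, and so it cuts no triangle.

Since $0\in\conv\{h(a),h(b),h(c)\}$, one of $h(a)/h(c)$ and $h(b)/h(c)$ has negative real part; say the first. Let $y$ be the vertex in which the line through $a$ and $c$ meets $\ker h$. Then $(c,y,a)$ is an obtuse triple with $f(a)=0$ and $f(c)\neq 0$. Applying Lemma~\ref{descent} to $f$ gives a witness.
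\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}.]
By restricting to a flat, we may assume that the rank is $r=k+2$. Suppose that $E$ is an arrangement of rank $r\in\{4,5,6\}$ in which no element is alone on a plane. Then $E$ has no witness. Choose $h\in E$ and a vertex $v$ closest to $h$, and let $E'$ be the link at $(v,h)$, in the space $V'=\ker h$. By Lemmas~\ref{lift} and~\ref{witness}, no element is alone on a line or a vertex in $E'$, and $E'$ has no witness.

\begin{claim}\label{support}
Suppose that, in $E'$, an element $e$ is centred on a plane $X$. Then $X$ lies in the kernel of a nonzero functional on $V'$ that is not centred on $V'$ in $E'$.
\end{claim}

\begin{proof}[Proof of claim.]
Let $L$ be the line $X\cap\ker e$. The element $h$ is not alone on the plane $L+v\bC$, so there is another element $g\in E$ with $g(v)=1$ and $g|_L=0$. Its restriction to $V'$ is nonzero. Since $v$ is extreme, the nonzero values of $g$ at vertices of $E'$ have positive real part, so $g$ is not centred on any stratum in $E'$. On $X$ it is a multiple of $e$, which is centred there. Hence $g|_X=0$.
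\end{proof}

Suppose first that $r\le 5$. If $r=5$, then $E'$ satisfies $(*)$ by Claim~\ref{support}. So, by Lemma~\ref{four}, there is no obtuse triple in $E'$. Then, by Lemma~\ref{acute}, some element is alone on a vertex or a line in $E'$, a contradiction.

Now let $r=6$. Choose $h'\in E'$ so that, if possible, $h'$ is centred on $V'$. Let $v'$ be a vertex of $E'$ closest to $h'$, and let $E''$ be the link of $E'$ at $(v',h')$, in the $4$-dimensional space $V''=V'\cap\ker h'$. By Lemma~\ref{witness}, there is no witness in $E''$.

\begin{claim}\label{star}
$E''$ satisfies $(*)$.
\end{claim}

\begin{proof}[Proof of claim.]
Let $f\in E''$, and suppose that an element $e$ is centred, in $E''$, on the plane $X=V''\cap\ker f$. Then, in $E'$, the element $e$ is centred on both $X$ and $V'$. So $h'$ is centred on $V'$, by our choice. The functional $g$ given by Claim~\ref{support} is therefore not a multiple of $h'$. Thus $g|_{V''}$ is nonzero, and, as it vanishes on $X$, it is a multiple of $f$. Hence $f$ is not centred on $V''$.
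\end{proof}

By Claim~\ref{star} and Lemma~\ref{four}, there is no obtuse triple in $E''$. A coloop of $E''$ would be alone on a vertex in $E''$, and hence on a line in $E'$. So, by Lemma~\ref{acute}, some component of $E''$ is a three-element circuit. Condition~\eqref{setting} holds for this component, with $(E',v',h')$ in place of $(E,v,h)$, because $E''$ has no obtuse triple and $E'$ has no witness. By Lemma~\ref{seven}, one of its elements is alone on a line in $E'$. This contradiction completes the proof.
\end{proof}

The restriction $k\le 4$ enters only through Lemma~\ref{four}. If every complex arrangement with an obtuse triple has a witness, then the last paragraph of the proof gives Conjecture~\ref{conj} in full. We do not know whether this is so.

\end{document}
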